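\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\CT{\mathop{\mathrm{CT}}}

\begin{document}

\title{A one-recurrence proof of the Habsieger-Kadell $q$-Morris identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Habsieger-Kadell $q$-Morris identity, including the cases added by Xin and Zhou, is derived from a single
two-term recurrence. The argument rests on two elementary symmetries of the $q$-Dyson product and assumes no other
constant term identity or summation formula.
\end{abstract}

\section{Introduction}

In 1962 Dyson \cite{Dyson} predicted that the constant term of $\prod_{i\ne j}(1-x_i/x_j)^{a_i}$ is a multinomial
coefficient. Good \cite{Good} gave a very short proof by a recurrence. Andrews \cite{Andrews} proposed the following
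$q$-analogue.

\begin{thm}[Zeilberger-Bressoud \cite{ZB}]\label{t-dyson}
If $a_0,\ldots,a_n$ are nonnegative integers, then
\[
\CT_x\prod_{0\leqslant i<j\leqslant n}\Big(\frac{x_i}{x_j}\Big)_{a_i}\Big(\frac{qx_j}{x_i}\Big)_{a_j}
=\frac{(q)_{a_0+\cdots+a_n}}{(q)_{a_0}\cdots(q)_{a_n}}.
\]
\end{thm}

Here $q$ is an indeterminate, $\CT_x$ is the constant term in all the $x_i$, and
$(z)_r=(1-z)(1-qz)\cdots(1-q^{r-1}z)$. As usual $(z)_{-1}=1/(1-z/q)$ and $1/(q)_{-1}=0$.
Short proofs of Theorem \ref{t-dyson} can be found in \cite{GX,KN}. We shall not use it.

Our subject is a deformation of its equal parameter case. Write $\chi(S)=1$ when $S$ holds and $\chi(S)=0$ when it
fails, and put
\begin{align*}
\Delta_n&=\prod_{1\leqslant i<j\leqslant n}\Big(\frac{x_i}{x_j}\Big)_k\Big(\frac{qx_j}{x_i}\Big)_k,\\
A_n(a,b,k,m,l)&=\Delta_n\prod_{i=1}^n
\Big(\frac{q^{\chi(i\leqslant m)}x_0}{x_i}\Big)_{a-\chi(i\leqslant m)}
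\Big(\frac{q^{\chi(i>m)}x_i}{x_0}\Big)_{b+\chi(i\leqslant m)+\chi(i>n-l)}.
\end{align*}

\begin{thm}\label{t-main}
Let $n\geqslant1$, and let $a,b,k,m,l$ be nonnegative integers with $m,l\leqslant n$. Then
\begin{equation}\label{e-main}
\CT_xA_n(a,b,k,m,l)=\prod_{i=0}^{n-1}
\frac{(q)_{a+b+ik+\chi(i\geqslant n-l)}\,(q)_{(i+1)k}}
{(q)_{a+ik-\chi(i<m)}\,(q)_{b+ik+\chi(i\geqslant n-m-l)+\chi(i\geqslant 2n-m-l)}\,(q)_k}.
\end{equation}
\end{thm}

Morris \cite{Morris} conjectured the case $m=l=0$. It was settled independently by Habsieger \cite{Habsieger} and
Kadell \cite{Kadell88}, and Zeilberger \cite{Zeilberger} then found an elementary proof. Kadell, building on
Aomoto's proof \cite{Aomoto} of the Selberg integral, covered the range $m+l\leqslant n$. Xin and Zhou \cite{XZ}
removed this restriction, and theirs is the only earlier proof of the full statement known to us. It views the
constant term as a polynomial in $q^a$, locates the roots by partial fractions in a field of iterated Laurent series,
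deals with coinciding roots through a rationality theorem of Stembridge, and evaluates the polynomial at one more
point. As reported in \cite{XZ}, K\'arolyi and Nagy obtained the case $l=0$ from the Combinatorial Nullstellensatz;
see \cite{KNPV} for the development of that method.

We proceed by raising $l$ one unit at a time. Each step inserts one linear factor into $A_n$. Carrying this factor
once around the $n$ variables turns it into another linear factor, and comparing the two gives a two-term recurrence,
whether or not $m+l\leqslant n$. Since $n$ steps raise $b$ by one, the same recurrence also controls $b$.
We start it at $b=-1$, $l=n-m$, where the constant term is visibly $\CT_x\Delta_n$. Thus no recurrence in $a$ or $m$
is needed, and there is no sum to evaluate.

Section \ref{s-main} reduces the theorem to a recurrence and an initial value. The rules for moving a linear factor
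are given in Section \ref{s-rules}, the recurrence is proved in Section \ref{s-rec}, and the initial value in Section
\ref{s-init}.

The tools are not new. The use of a two-term recurrence in the number of extra linear factors is Aomoto's idea
\cite{Aomoto}. The two symmetries in Section \ref{s-rules} are standard. They underlie the antisymmetry arguments of
Stembridge \cite{Stembridge} and Zeilberger \cite{Zeilberger}, and Kadell's $q$-transportation theory
\cite{Kadell94a,Kadell94b}, which we regard as the closest earlier work. (We have not had access to the text of
\cite{Kadell94a,Kadell94b}, and claim no priority for individual steps when $m+l\leqslant n$.) The trip around the
variables follows the pattern of Cherednik's $Y$-operators \cite{Cherednik}, and finding the normalization by
induction on $n$ is also a familiar device. What we add is the observation that one such trip, together with the
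starting point $b=-1$, proves all of Theorem \ref{t-main}.

\section{Proof of the Habsieger-Kadell $q$-Morris identity}\label{s-main}

Fix $n,a,k,m$, and denote the left and right sides of \eqref{e-main} by $C(b,l)$ and $M(b,l)$. Put
\[
t=q^k,\qquad D_n=\prod_{i=0}^{n-1}\frac{(q)_{(i+1)k}}{(q)_{ik}(q)_k}=\frac{(q)_{nk}}{(q)_k^n}.
\]
For Laurent polynomials $g_1,\ldots,g_n$ in one variable $z$, define the multilinear bracket
\[
\langle g_1,\ldots,g_n\rangle=\CT_x\,g_1(x_1)\cdots g_n(x_n)\,\Delta_n.
\]
Since $\Delta_n$ is homogeneous of degree $0$,
\begin{equation}\label{e-hom}
\langle g_1,\ldots,g_n\rangle=\CT_x\Delta_n\cdot\prod_{i=1}^n\CT_z g_i
\end{equation}
whenever the $g_i$ are all polynomials in $z$, or all polynomials in $1/z$.

To express $C(b,l)$ as a bracket, let
\[
w=(1/z)_a(qz)_b,\qquad v=1-q^{b+1}z,\qquad f_i=z^{\chi(i\leqslant m)}w.
\]
From $1-z=-z(1-1/z)$ we get, for $a\geqslant0$ and $b\geqslant-1$,
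\begin{equation}\label{e-flip}
(q/z)_{a-1}(z)_{b+1}=-z\,(1/z)_a(qz)_b.
\end{equation}
By homogeneity we may set $x_0=1$ in $A_n$. Hence
\begin{equation}\label{e-C}
C(b,l)=(-1)^m\langle f_1,\ldots,f_{n-l},\,vf_{n-l+1},\ldots,vf_n\rangle.
\end{equation}

When $a\geqslant1$, the function $w$ is a Laurent polynomial even for $b=-1$, by \eqref{e-flip}. In that case we
consider $C$ and $M$ on the following chain of pairs $(b,l)$:
\begin{equation}\label{e-chain}
(-1,n-m),\ldots,(-1,n),\quad(0,0),\ldots,(0,n),\quad(1,0),\ldots,(1,n),\quad\ldots
\end{equation}
Formula \eqref{e-C} holds along the whole chain, and all subscripts in $M(b,l)$ are nonnegative there.

\begin{lem}\label{l-char}
Let $a\geqslant1$. The function $F=M$ on the chain \eqref{e-chain} has the initial value $M(-1,n-m)=D_n$ and the
following two properties.
\begin{enumerate}
\item[\rm(i)] $F(b,n)=F(b+1,0)$.
\item[\rm(ii)] If $l<n$, $p=n-l$ and $\varepsilon=\chi(p\leqslant m)$, then
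\begin{equation}\label{e-rec}
\big(1-q^{b+1+\varepsilon}t^{p-1-m+\varepsilon n}\big)F(b,l+1)=\big(1-q^{a+b+1}t^{p-1}\big)F(b,l).
\end{equation}
\end{enumerate}
Any function $F$ with these two properties is determined by $F(-1,n-m)$.
\end{lem}

\begin{proof}
At $(b,l)=(-1,n-m)$, the first factors of the numerator and denominator in \eqref{e-main} cancel, and the second
factor of the denominator is $(q)_{ik}$. This leaves $D_n$. At both $(b,n)$ and $(b+1,0)$, the two subscripts
involving $b$ are $a+b+1+ik$ and $b+1+ik+\chi(i\geqslant n-m)$, which gives (i).

Replacing $l$ by $l+1$ raises exactly two subscripts, each by one. In the numerator, the subscript at $i=p-1$ becomes
$a+b+1+ik$. In the denominator, the subscript at $i=p-1-m+\varepsilon n$ becomes $b+1+\varepsilon+ik$. This gives (ii).
The latter subscript is positive, so the coefficient of $F(b,l+1)$ in \eqref{e-rec} is nonzero. Thus each value of
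$F$ on the chain determines the next.
\end{proof}

The function $C$ has property (i), because $A_n(a,b,k,m,n)=A_n(a,b+1,k,m,0)$. The other two facts we need about $C$
are proved in Sections \ref{s-rec} and \ref{s-init}.

\begin{lem}[Recurrence Lemma]\label{l-rec}
For $a\geqslant1$, the function $F=C$ has property {\rm(ii)}.
\end{lem}

\begin{lem}\label{l-init}
For $a\geqslant1$, we have $C(-1,n-m)=\CT_x\Delta_n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\gamma_n=\CT_x\Delta_n/D_n$, which depends only on $n$ and $k$. For $a\geqslant1$ the three lemmas give
\begin{equation}\label{e-gamma}
C(b,l)=\gamma_nM(b,l).
\end{equation}
This also holds for $a=0$ and $b\geqslant0$. Indeed, then $C(b,l)=\chi(m=0)\CT_x\Delta_n$ by \eqref{e-C} and
\eqref{e-hom}, while $M(b,l)$ cancels to $D_n$ if $m=0$ and contains the factor $1/(q)_{-1}=0$ if $m>0$.

Now take $a=b=k$ and $m=l=0$. Then $A_n$ is $\Delta_{n+1}$ in the variables $x_0,\ldots,x_n$, and
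\[
M(k,0)=\prod_{i=0}^{n-1}\frac{(q)_{(i+2)k}}{(q)_{(i+1)k}(q)_k}=D_{n+1}.
\]
So \eqref{e-gamma} says that $\gamma_{n+1}=\gamma_n$. As $\gamma_1=1$, every $\gamma_n$ equals $1$.
\end{proof}

\section{The exchange and rotation rules}\label{s-rules}

In the first rule below, the two displayed entries are adjacent, and the remaining entries are arbitrary and unchanged.

\begin{lem}\label{l-rules}
Let $g,g_1,\ldots,g_n$ be Laurent polynomials in $z$, let $L$ be a polynomial of degree at most $1$, and let
$\delta\in\{0,1\}$. Then
\begin{align}
\langle\ldots,L(z)g,\,z^\delta g,\ldots\rangle&=t^\delta\langle\ldots,z^\delta g,\,L(z/t)g,\ldots\rangle,
\label{e-exchange}\\
\langle g_1,\ldots,g_{n-1},g_n\rangle&=\langle g_n(z/q),g_1,\ldots,g_{n-1}\rangle.\label{e-rotate}
\end{align}
\end{lem}

\begin{proof}
Write $x=x_i$ and $y=x_{i+1}$. We have
\[
(y-tx)\,(x/y)_k(qy/x)_k=(y-x)\,(qx/y)_k(qy/x)_k,
\]
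and the product of the other factors of $\Delta_n$ is symmetric in $x$ and $y$. Therefore $(y-tx)g(x)g(y)\Delta_n$ is
antisymmetric in $x$ and $y$, and its constant term in these two variables is $0$. It follows that
\begin{equation}\label{e-swap}
\langle\ldots,g,\,zg,\ldots\rangle=t\,\langle\ldots,zg,\,g,\ldots\rangle.
\end{equation}
Rule \eqref{e-exchange} is linear in $L$. It is trivial for $L=z^\delta$, and it is \eqref{e-swap} for $L=z^{1-\delta}$.

The substitution $(x_1,\ldots,x_n)\mapsto(x_2,\ldots,x_n,x_1/q)$ preserves constant terms. It also fixes $\Delta_n$.
Indeed, it sends the factor indexed by $(i,j)$ with $j<n$ to the one indexed by $(i+1,j+1)$, and it sends
$(x_i/x_n)_k(qx_n/x_i)_k$ to $(qx_{i+1}/x_1)_k(x_1/x_{i+1})_k$. This proves \eqref{e-rotate}.
\end{proof}

\section{Proof of the recurrence lemma}\label{s-rec}

Let $f=f_p=z^\varepsilon w$. Abbreviate the list $f_1,\ldots,f_{p-1}$ to $P$, and the list $vf_{p+1},\ldots,vf_n$ to
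$S$. Either list may be empty. By \eqref{e-C},
\[
C(b,l)=(-1)^m\langle P,f,S\rangle,\qquad C(b,l+1)=(-1)^m\langle P,vf,S\rangle.
\]

\begin{proof}[Proof of Lemma \ref{l-rec}]
We carry the entry $vf$ once around the bracket.

First move it to the right end. If $\varepsilon=0$, every entry of $S$ equals $vf$. If $\varepsilon=1$, then $S$
consists of $m-p$ copies of $vf=zvw$ followed by $n-m$ copies of $vw$. So \eqref{e-swap} gives
\[
\langle P,vf,S\rangle=t^{-\varepsilon(n-m)}\langle P,S,vf\rangle.
\]

Next rotate it to the left end. By \eqref{e-flip} with $a+1$ in place of $a$, we have
$(vw)(z/q)=(q/z)_a(z)_{b+1}=(q^a-z)w$. So \eqref{e-rotate} gives
\[
\langle P,S,vf\rangle=q^{-\varepsilon}\langle(q^a-z)f,P,S\rangle.
\]

Finally move it back to position $p$. Of the $p-1$ entries of $P$, exactly $(1-\varepsilon)m$ equal $zf$, and the rest
equal $f$. So $p-1$ applications of \eqref{e-exchange} give
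\[
\langle(q^a-z)f,P,S\rangle=t^{(1-\varepsilon)m}\langle P,(q^a-t^{1-p}z)f,S\rangle.
\]

Together, the three moves show that
\[
q^\varepsilon t^{\varepsilon n-m}\langle P,vf,S\rangle=\langle P,(q^a-t^{1-p}z)f,S\rangle.
\]
Multiply by $(-1)^mq^{b+1}t^{p-1}$, and note that
\[
q^{b+1}t^{p-1}(q^a-t^{1-p}z)=v-(1-q^{a+b+1}t^{p-1}).
\]
The result is
\[
q^{b+1+\varepsilon}t^{p-1-m+\varepsilon n}\,C(b,l+1)=C(b,l+1)-(1-q^{a+b+1}t^{p-1})\,C(b,l),
\]
which is \eqref{e-rec}.
\end{proof}

\section{Proof for the initial point}\label{s-init}

\begin{proof}[Proof of Lemma \ref{l-init}]
Let $b=-1$ and $l=n-m$, and absorb the sign in \eqref{e-C} into the first $m$ entries. These entries become
$-zw=(q/z)_{a-1}$, and the other $n-m$ entries are $vw=(1/z)_a$. All of them are polynomials in $1/z$ with constant
term $1$, so \eqref{e-hom} gives $C(-1,n-m)=\CT_x\Delta_n$.
\end{proof}

This explains why the chain begins outside the range of the theorem. For $m>0$, the value at the more obvious starting
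point $(0,0)$ still depends on $a$ and $m$, and would need an evaluation of its own. The $m$ steps taken at $b=-1$
supply that evaluation from the same recurrence.

\end{document}
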